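\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\re}{Re}
\newcommand{\ra}{\rightarrow}
\def\cO{\mathcal O}\def\cA{\mathcal A}\def\cY{\mathcal Y}
\def\AA{\mathbb A}\def\CC{\mathbb C}\def\GG{\mathbb G}
\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\RR{\mathbb R}
\def\TT{\mathbb T}\def\ZZ{\mathbb Z}
\def\Mb{\overline{\mathcal M}}
\def\reg{\mathrm{reg}}

\title{Hyperk\"ahler analogues of projective varieties and of moduli spaces of curves}
\author{Claude}
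\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the whole cotangent bundle of a smooth projective variety $X$ carries a hyperk\"ahler metric, assuming neither completeness nor symmetry. Such a metric forces the non-nef locus of the tautological class on $\PP(T_X)$ to be isotropic, so that $X$ is a rationally connected fibration over an \'etale quotient of an abelian variety. When $T_X$ is big, we prove that a metric exists if and only if the affine closure of $T^*X$ is a symplectic variety. We also settle the question, raised by Doran and Hoskins, of whether moduli spaces of stable curves have hyperk\"ahler analogues: $T^*\Mb_{g,n}$ is hyperk\"ahler exactly when $(g,n)$ is $(0,3)$, $(0,4)$, $(0,5)$ or $(1,1)$.
\end{abstract}

\maketitle

\section{Introduction}

Many non-compact hyperk\"ahler manifolds contain a cotangent bundle $T^*X$ as a dense open subset, and are then regarded as hyperk\"ahler analogues of $X$. Hypertoric varieties and hyperpolygon spaces are of this kind, and Proudfoot \cite{Pr} constructs such analogues for reductive quotients of affine spaces. Moduli spaces of Higgs bundles give further examples. Doran and Hoskins \cite{DH} asked how far this picture extends among projective varieties, and in particular, following a suggestion of Hausel and Proudfoot, whether it includes the moduli of curves. Their starting point is that blow-ups of projective space along linear arrangements, $\Mb_{0,n}$ among them, are quotients of affine spaces by solvable groups \cite{DG}. They treated linear actions of the additive group and obtained a hyperk\"ahler structure on the cotangent bundle of the blow-up of $\PP^d$ at $d+2$ points.

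Near the zero section there is no obstruction: by Feix \cite{Fe} and Kaledin \cite{Ka1}, every real analytic K\"ahler metric on $X$ extends to a hyperk\"ahler metric on a neighbourhood of $X$ in $T^*X$. Metrics on all of $T^*X$ are known in special cases, for which see \cite{Ab} and \cite[\S1.5]{CM}. The obstructions that we know of in the literature concern complete, circle invariant metrics. For instance, Abasheva \cite{Ab}, using an observation of Bielawski, shows that completeness on the cotangent bundle of a smooth compact K\"ahler quotient of a vector space forces $T_X$ to be nef and big. This does not bear on the existence of analogues, as $T^*X$ is usually a proper open subset of its analogue, and hence incomplete.

In Theorem \ref{thm moduli} we answer the question about moduli of curves in every genus: $\Mb_{g,n}$ has a hyperk\"ahler analogue if and only if $(g,n)$ is $(0,3)$, $(0,4)$, $(0,5)$ or $(1,1)$. In all other cases $T^*\Mb_{g,n}$ has no hyperk\"ahler metric at all, whatever the holomorphic symplectic form. Likewise, the blow-up of $\PP^d$ at $k$ points in linear general position has an analogue if and only if $k\leq d+3$ (Theorem \ref{thm points}). Hence algebraic symplectic reductions by solvable groups are not hyperk\"ahler in general.

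These results come from an obstruction that holds for every $X$ (Theorem \ref{thm obstruction}). Its geometric form is Theorem \ref{thm isotropic}: if $T^*X$ is hyperk\"ahler, then the non-nef locus of the tautological class on $\PP(T_X)$ is isotropic for the contact structure. This is a counterpart of Laumon's theorem on the global nilpotent cone \cite{La}, with the metric in place of the moduli problem. Together with work of Hosono, Iwai and Matsumura \cite{HIM}, it shows that $X$ is a smooth fibration with rationally connected fibres over an \'etale quotient of an abelian variety.

For reductive quotients, the Kempf--Ness Theorem identifies the hyperk\"ahler and algebraic symplectic analogues. Theorem \ref{thm big} gives a correspondence of this kind in which no group appears. If $T_X$ is big, then $T^*X$ is hyperk\"ahler if and only if $\CC[T^*X]$ is finitely generated and its spectrum is a symplectic variety. By Fu and Liu \cite{FL1}, this means that $\PP(T_X)$ is of Fano type. Our main contribution here is that an arbitrary, possibly incomplete, metric forces these algebraic properties. We deduce the converse from Odaka's recent theorem that symplectic singularities are hyperk\"ahler cones \cite{Od}; the other theorems above do not depend on \cite{Od}. When $T_X$ is not big, we obtain necessary conditions but no characterisation.

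The outline of the paper is as follows. In Section 2 we replace a hyperk\"ahler metric by a circle invariant potential and prove the growth estimate on which the obstructions rest. Section 3 derives the general obstructions. Section 4 compares hyperk\"ahler and algebraic symplectic analogues when $T_X$ is big. Section 5 treats moduli of curves and blow-ups of projective space, and Section 6 contains examples.

\section{Hyperk\"ahler metrics on cotangent bundles}

We work over $\CC$. In this section $X$ is a smooth variety or a smooth Deligne--Mumford stack of dimension $d$. We write $\pi:T^*X\ra X$ for the projection, $\theta$ for the tautological $1$-form and $\omega_\CC=d\theta$ for the Liouville form. On a stack, forms and metrics are given compatibly on the charts $T^*U$, for $U\ra X$ \'etale. The constructions below are canonical, so they can be carried out on these charts.

For a vector bundle $E$, we let $\PP(E)$ be the bundle of lines in $E^*$, and we call $E$ big if $\cO_{\PP(E)}(1)$ is big. We normalise $dd^c=\frac{i}{\pi}\partial\bar\partial$ and abbreviate plurisubharmonic to psh.

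\subsection{Hyperk\"ahler analogues}

\begin{defn}
We say that $X$ \emph{has a hyperk\"ahler analogue} if $T^*X$ has a hyperk\"ahler structure $(g,I,J,K)$ in which $I$ is the given complex structure and $\omega_J+i\omega_K=\omega_\CC$.
\end{defn}

This holds whenever $(T^*X,\omega_\CC)$ is an open subset of a hyperk\"ahler manifold or orbifold. The reductive theory provides the basic examples.

\begin{prop}[\cite{Pr}, Proposition 2.4; \cite{Ab}]\label{prop reductive}
Let a reductive group $G$ act linearly on $V$, and let $\chi$ be a character such that $G$ acts freely on $V^{\chi-ss}$. Then $V/\!/_\chi G$ has a hyperk\"ahler analogue.
\end{prop}

If the stabilisers are only finite, the same hyperk\"ahler reduction gives an analogue of the quotient stack. For our obstructions we need only a weak consequence of the hyperk\"ahler condition, which has the advantage of surviving averaging.

\begin{defn}
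A K\"ahler form $\omega$ on $T^*X$ is \emph{admissible} if it is invariant under the circle rotating the fibres and $|\omega_\CC(u,v)|\leq |u|_\omega|v|_\omega$ for all tangent vectors $u,v$ of type $(1,0)$.
\end{defn}

\begin{lemma}\label{lem average}
An admissible form exists in each of the following cases.
\begin{enumerate}[(i)]
\item $\omega_\CC$ has bounded norm for some K\"ahler metric on $T^*X$; for example, $X$ has a hyperk\"ahler analogue.
\item $X$ is compact, $H^0(X,\Omega^2_X)=0$, and $T^*X$ with its given complex structure has some hyperk\"ahler metric.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases, after scaling, we have a K\"ahler form $\omega'$ and a holomorphic symplectic form $\sigma$ such that $|\sigma(u,v)|\leq|u|_{\omega'}|v|_{\omega'}$ and the zero section is Lagrangian. Let $r_a$ be multiplication by $e^{ia}$ on the fibres, and put
\[ \omega=\frac1{2\pi}\int_0^{2\pi}r_a^*\omega'\,da,\qquad \sigma_1=\frac1{2\pi}\int_0^{2\pi}e^{-ia}\,r_a^*\sigma\,da.\]
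By the Cauchy--Schwarz inequality, $|\sigma_1(u,v)|\leq|u|_\omega|v|_\omega$.

The form $\sigma_1$ is closed and of weight one, so it is the differential of its contraction with the holomorphic Euler field. This contraction is a $1$-form of weight one which vanishes on the Euler field. In canonical coordinates it is therefore $\sum A_{ij}(x)p_j\,dx_i$, and so $\sigma_1=A^*\omega_\CC$ for an endomorphism $A$ of $\Omega_X$. As $A$ records the pairing under $\sigma$ between the tangent and normal bundles of the Lagrangian zero section, it is invertible. Then $(A^{-1})^*\omega$ is admissible.
\end{proof}

\begin{rmk}\label{rmk retract}
Let $p:X\ra X'$ be a morphism with a section $j$. Then $(x,\eta)\mapsto(j(x),p^*\eta)$ is an equivariant immersion $T^*X'\ra T^*X$ which preserves the tautological forms. Hence an admissible form on $T^*X$ gives one on $T^*X'$.
\end{rmk}

\subsection{The potential and its Legendre transforms}

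Fix an admissible form $\omega$ and let $\omega_X$ be its restriction to the zero section. Let $R$ be the real Euler field. The closed form $\iota_{IR}\omega$ vanishes on the zero section, so it is exact. Hence there is a circle invariant function $\mu$, a multiple of the moment map, which vanishes on $X$ and satisfies $\iota_R\omega=d^c\mu$. Away from $X$ we have $R\mu>0$. Define the smooth function
\[ \phi(p)=\int_0^1\mu(sp)\,\frac{ds}{s}\ \geq 0. \]
Integrating $\mathcal L_R\omega=dd^c\mu$ along the flow of $R$ gives
\[ \omega=\pi^*\omega_X+dd^c\phi. \]
For $t>0$, we set
\[ \phi_t(p)=\inf_{s\in\RR}\big(\phi(e^sp)-ts\big)\in[-\infty,\infty). \]
When $\mu$ is proper, the $\phi_t$ are potentials for the K\"ahler reductions of $T^*X$ by the circle, which is the situation of Bielawski's observation in \cite{Ab}. In general they have poles.

\begin{lemma}\label{lem legendre}
The functions $\phi_t$ have the following properties.
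\begin{enumerate}[(i)]
\item $\phi_t(cp)=\phi_t(p)+t\log|c|$ for $c\in\CC^*$.
\item If $\omega_X=dd^cg$ on a connected chart $U$, then $g\circ\pi+\phi_t$ is psh or identically $-\infty$ on $T^*U$.
\item $\phi=\sup_{t>0}\phi_t$ away from the zero section.
\item If $\phi_t(p)=-\infty$, then $\phi(cp)\leq\phi(p)+t\log^+|c|$ for all $c\in\CC$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (i) is clear. The function $g(\pi(p))+\phi(e^sp)-t\re s$ is psh on $T^*U\times\CC$ and independent of the imaginary part of $s$, so (ii) is Kiselman's minimum principle \cite{Ki}.

For $p\neq0$, the function $s\mapsto\phi(e^sp)$ is non-negative and convex, with derivative $\mu(e^sp)>0$. So $\phi_t(p)\leq\phi(p)$, with equality for $t=\mu(p)$, which gives (iii). If the derivative exceeds $t$ somewhere, then $\phi(e^sp)-ts\ra+\infty$ as $s\ra\pm\infty$, and $\phi_t(p)$ is finite. This gives (iv).
\end{proof}

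\subsection{A growth estimate}

The bound on $\omega_\CC$ enters only through the next lemma.

\begin{lemma}\label{lem growth}
There is a universal constant $c_0>0$ with the following property. Let $B\subset\CC^2$ be a closed bidisc with centre $y$ and radii $R_1,R_2$. Let $F:B\ra T^*X$ be holomorphic, with $|F^*\omega_\CC(\partial_1,\partial_2)|\geq b$ on $B$, and let $u$ be a smooth function with $dd^cu=F^*\omega$. Then
\[ \max_Bu\ \geq\ u(y)+c_0\,b\,R_1R_2. \]
\end{lemma}
\begin{proof}
By translating and rescaling the coordinates, we can assume that $y=0$ and $R_1=R_2=1$. The Laplacian of $u$ is a fixed positive multiple of
\[ |F_*\partial_1|_\omega^2+|F_*\partial_2|_\omega^2\ \geq\ 2\,|F_*\partial_1|_\omega|F_*\partial_2|_\omega\ \geq\ 2b. \]
So $u(z)-c_0b|z|^2$ is subharmonic for a suitable $c_0$, and we apply the maximum principle on the unit ball.
\end{proof}

\section{Obstructions to hyperk\"ahler analogues}

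Throughout this section we assume that $T^*X$ has an admissible form, as it does if $X$ has a hyperk\"ahler analogue. By Lemma \ref{lem legendre}, the potential grows at most logarithmically along the poles of $\phi_t$. By Lemma \ref{lem growth}, it grows at least linearly along any cone which is not isotropic. We now compare the two.

\subsection{Line bundles mapping to the cotangent bundle}

\begin{prop}\label{prop poles}
Let $S$ be a connected complex manifold, $f:S\ra X$ a holomorphic map and $N$ a line bundle on $S$. Let $\iota:N\ra f^*\Omega_X$ be a homomorphism whose composite with $f^*\Omega_X\ra\Omega_S$ is non-zero. Then, for every $t>0$, the function $\phi_t\circ\iota$ is not identically $-\infty$ on the total space of $N$.
\end{prop}
\begin{proof}
By assumption, we can choose a small closed disc in $S$, with coordinate $|w|\leq1$, and a section $\eta$ of $\iota(N)$ along it such that $\eta^*\theta=h(w)\,dw$ with $|h|\geq b>0$. Let $F(\tau,w)=\tau\eta(w)\in T^*X$. Then $F^*\omega_\CC=h(w)\,d\tau\wedge dw$. Also $F^*\omega=dd^cu$, where $u=g(w)+\phi\circ F$ and $g$ is a potential for $f^*\omega_X$ on the disc.

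By Lemma \ref{lem growth}, the maximum of $u$ over $|\tau|\leq R$ is at least $u(0,0)+c_0bR$. If $\phi_t\circ\iota\equiv-\infty$, then Lemma \ref{lem legendre}(iv) bounds this maximum by $C+t\log R$ for $R\geq1$. For large $R$ this is a contradiction.
\end{proof}

In this situation, Lemma \ref{lem legendre} shows that the currents $f^*\omega_X+dd^c\phi_t(\iota(e))$, for local frames $e$ of $N$, glue to a closed positive current on $S$:
\begin{equation}\label{eq current}
\Theta_t\in f^*[\omega_X]-t\,c_1(N).
\end{equation}

\begin{thm}\label{thm obstruction}
Let $S$ be a smooth projective variety, $S^\circ\subset S$ an open subset whose complement has codimension at least two, and $f:S^\circ\ra X$ a morphism. Let $N$ be a line bundle on $S$ with a homomorphism $N|_{S^\circ}\ra f^*\Omega_X$ whose composite to $\Omega_{S^\circ}$ is non-zero. Then $N^{-1}$ is pseudoeffective.
\end{thm}
\begin{proof}
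Closed positive $(1,1)$-currents extend across analytic subsets of codimension at least two \cite{Ha}. Extend $\Theta_t$ and $f^*\omega_X$ to $S$, and let $\alpha$ be the class of the second extension. As $H^2(S,\RR)\ra H^2(S^\circ,\RR)$ is injective, the first has class $\alpha-t\,c_1(N)$. We divide by $t$, let $t\ra\infty$, and use that the pseudoeffective cone is closed.
\end{proof}

\subsection{The geometry of the non-nef locus}

Now let $X$ be a smooth projective variety. The form $\theta$ defines a contact structure on $\PP:=\PP(T_X)$, which has dimension $2d-1$. We let $\zeta$ be the class of $\cO_\PP(1)$, so that $-K_\PP=d\zeta$. Taking $S=\PP$ and $N=\cO_\PP(-1)$ in \eqref{eq current} gives positive currents $\Theta_t\in\pi^*[\omega_X]+t\zeta$, and in particular $\zeta$ is pseudoeffective.

The non-nef locus $\mathbf B_-(\zeta)$ is a countable union of subvarieties of $\PP$. It consists of the points at which the minimal multiplicity of $\zeta$ is positive \cite{Bo,ELMNP}. Its image in $X$ is the set of points at which $T_X$ is not weakly positive \cite[\S3]{BKK}.

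\begin{thm}\label{thm isotropic}
Let $X$ be a smooth projective variety which has a hyperk\"ahler analogue. Then the following statements hold.
\begin{enumerate}[(i)]
\item Every subvariety of $\mathbf B_-(\zeta)$ is tangent to the contact distribution, and so has dimension at most $d-1$.
\item $T_X$ is weakly positive at a very general point of $X$.
\item There is a smooth morphism $X\ra A$ with rationally connected fibres, where $A$ has a finite \'etale cover by an abelian variety.
\end{enumerate}
\end{thm}
\begin{proof}
Let $V\subset\mathbf B_-(\zeta)$ be irreducible. At each $y\in V$, the current $\Theta_t$ has positive Lelong number for some integer $t$, since otherwise the currents $\Theta_t/t$ would show that the minimal multiplicity at $y$ is zero. So $V_\reg$ is covered by countably many of the sets $\{\phi_t=-\infty\}$. Each of these contains $V_\reg$ or meets it in a set of measure zero, and hence one of them contains $V_\reg$. By Proposition \ref{prop poles}, applied to $\cO_\PP(-1)$ on $V_\reg$, the contact form vanishes on $V_\reg$. This proves (i).

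No such $V$ dominates $X$, which gives (ii). By \cite[Theorem 1.1]{HIM}, every projective manifold whose tangent bundle is weakly positive at some point satisfies (iii).
\end{proof}

\begin{cor}
A simply connected projective manifold with a hyperk\"ahler analogue is rationally connected. A projective manifold which is not uniruled has a hyperk\"ahler analogue if and only if it is an \'etale quotient of an abelian variety.
\end{cor}
\begin{proof}
It only remains to note that the cotangent bundle of a flat K\"ahler manifold has a flat hyperk\"ahler metric.
\end{proof}

\section{Comparison of hyperk\"ahler and algebraic symplectic analogues}

In this section $X$ is a smooth projective variety of dimension $d\geq1$. Recall that a smooth projective variety $P$ is of Fano type if $-K_P$ is big and $(P,\Delta)$ is klt for some effective $\Delta\sim_\QQ-K_P$. A normal variety is symplectic if its smooth locus has a symplectic form which extends regularly to a resolution. It is conical if it is also the spectrum of a positively graded algebra and the form is homogeneous.

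\begin{defn}
A \emph{conical analogue} of $X$ is a crepant projective partial resolution $Y$ of a conical symplectic variety which contains $T^*X$ as an open subset, compatibly with the symplectic forms and the $\GG_m$-actions.
\end{defn}

\begin{thm}\label{thm big}
If $T_X$ is big, then the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ has a hyperk\"ahler analogue.
\item $\omega_\CC$ has bounded norm for some K\"ahler metric on $T^*X$.
\item $\PP(T_X)$ is of Fano type.
\item $\CC[T^*X]$ is finitely generated and $\omega_\CC$ makes its spectrum a symplectic variety.
\item $X$ has a conical analogue.
\end{enumerate}
In this case the hyperk\"ahler metric can be chosen circle invariant, and $X$ is of Fano type, hence a Mori dream space.
\end{thm}

The implication (i) $\Rightarrow$ (ii) is trivial. Fu and Liu \cite[Theorem 1.3]{FL1} show that $T^*X\ra\spec\CC[T^*X]$ is birational when $T_X$ is big, that (iii) and (iv) are equivalent, and that they force $X$ to be of Fano type. Varieties of Fano type are Mori dream spaces by \cite{BCHM}. We prove (ii) $\Rightarrow$ (iii), (iii) $\Leftrightarrow$ (v) and (iii) $\Rightarrow$ (i) in the next three subsections.

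\subsection{From a metric to finite generation}

We need a Liouville type consequence of Lemma \ref{lem growth}.

\begin{lemma}\label{lem halfplane}
Let $\omega$ be admissible, let $H=\{(\tau,y):\re\tau>x_0,\ |y|<1\}$ with $x_0>0$, and let $F:H\ra T^*X$ be holomorphic with $|F^*\omega_\CC(\partial_\tau,\partial_y)|\geq b>0$. Then $F^*\omega$ has no potential $u$ with $|u|\leq C(1+\re\tau)$.
\end{lemma}
\begin{proof}
Suppose that it does, and let $m(x,\varrho)$ be the supremum of $u$ over $\re\tau=x$, $|y|\leq\varrho$. The three lines theorem, applied along the curves $z\mapsto(\tau+\alpha z,e^{\beta z}y)$ with $\alpha,\beta\in\RR$, shows that $m$ is a convex function of $(x,\log\varrho)$. Hence the finite limit $\ell=\lim_{x\ra\infty}m(x,\varrho)/x$ exists and is independent of $\varrho\in(0,1)$. Subtracting $\ell\re\tau$ from $u$, we can assume that $\ell=0$.

Apply Lemma \ref{lem growth} to the bidiscs of radii $x/2$ and $1/4$ centred at points with $\re\tau=x$ and $|y|\leq1/4$. We obtain
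\[ m(x,\tfrac14)+\tfrac18c_0bx\ \leq\ \sup_{x/2\leq x'\leq3x/2}m(x',\tfrac12). \]
Dividing by $x$ and letting $x\ra\infty$ gives $c_0b\leq0$, a contradiction.
\end{proof}

\begin{prop}
If $T_X$ is big and $T^*X$ has an admissible form, then $\PP=\PP(T_X)$ is of Fano type.
\end{prop}
\begin{proof}
Let $\mathfrak b_m$ be the base ideal of $|m\zeta|$. For a valuation $v$, write $v\|\zeta\|=\lim v(\mathfrak b_m)/m$ and let $A(v)$ be its log discrepancy. If the log canonical threshold of $\mathfrak b_\bullet$ exceeds $d$, then $\frac dm$ times a general member of $|m\zeta|$ is klt for large divisible $m$, and we are done. Otherwise the threshold is finite, and by Xu \cite[Theorem 1.1]{Xu} it is computed by a quasi-monomial valuation $v$. After scaling,
\begin{equation}\label{eq lct}
v\|\zeta\|=1\quad\text{and}\quad A(v)\leq d.
\end{equation}
We use $v$ to construct a map which contradicts Lemma \ref{lem halfplane}.

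\smallskip\noindent\emph{Step 1: coordinates.}
There is a smooth projective birational model $\rho:\PP'\ra\PP$, and coordinates $z_1,\dots,z_{2d-1}$ near a closed unit polydisc $D\subset\PP'$, with the following properties. The valuation $v=v_a$ is monomial in $z_1,\dots,z_r$ with weights $a\in\RR_{>0}^r$, and the Jacobian of $\rho$ is a unit times $\prod_{i\leq r}z_i^{k_i}$. Thus $A(v)=\sum a_i(k_i+1)$. For $b\in\RR^r_{>0}$ and $\tau\in\CC$, write
\[ e^{-b\tau}z=(e^{-b_1\tau}z_1,\dots,e^{-b_r\tau}z_r,z_{r+1},\dots,z_{2d-1}), \]
and put $s(b)=v_b\|\zeta\|$. The function $s$ is concave, hence continuous.

Let $D^*$ be the subset of the interior of $D$ where $z_1\cdots z_r\neq0$. Choose a frame of $\rho^*\cO_\PP(-1)$ near $D$, viewed as a map $\eta:D\ra T^*X$, and a smooth potential $g$ for the pullback of $\omega_X$ to $D$.

\smallskip\noindent\emph{Step 2: a bound for the potential.}
As $\zeta$ is big, we can write $k\zeta\sim M+G$ with $G$ effective and $c_1(M)-\pi^*[\omega_X]$ a K\"ahler class. The sum of $\Theta_t$, $[G]$ and a K\"ahler form in this class is a positive current in $(t+k)\zeta$.

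Let $b$ be rational, so that $v_b=c\cdot\mathrm{ord}_E$ for the exceptional divisor $E$ of a weighted blow-up. Let $v_b(\Theta_t)$ be $c$ times the generic Lelong number of $\Theta_t$ along $E$. A positive current in a big class has generic Lelong number at least the asymptotic order of vanishing of that class \cite[Theorem 5.4]{Bo}. Therefore
\[ v_b(\Theta_t)\geq t\,s(b)-v_b(G). \]
On $D$, the current $\rho^*\Theta_t$ has potential $\psi_t=g+\phi_t\circ\eta$. Since $\phi_t\leq\phi$, we have $\psi_t\leq C$ with $C$ independent of $t$. For $w\in D^*$, the map $\tau\mapsto e^{-b\tau}w$ defines a holomorphic disc in the variable $e^{-c\tau}$, which meets $E$ transversally at its centre. The Schwarz lemma for subharmonic functions gives $\psi_t(e^{-bx}w)\leq C-v_b(\Theta_t)\,x$ for $x\geq0$. By Lemma \ref{lem legendre}(i),
\[ \phi_t\big(e^{s(b)x}\,\eta(e^{-bx}w)\big)\leq C'+v_b(G)\,x, \]
where $C'$ does not depend on $t$, $b$, $x$ or $w$. Taking the supremum over $t$, we obtain the same bound for $\phi$. By continuity it then holds for $b=a$, where $s(a)=1$.

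For $\re\tau>0$ and $w\in D^*$, define
\[ \Phi(\tau,w)=e^\tau\eta(e^{-a\tau}w),\qquad u=g(e^{-a\tau}w)+\phi\circ\Phi. \]
As $\phi$ is non-negative and circle invariant, we have shown that
\begin{equation}\label{eq linear}
dd^cu=\Phi^*\omega\quad\text{and}\quad|u|\leq C''(1+\re\tau).
\end{equation}

\smallskip\noindent\emph{Step 3: the Liouville form.}
We use the coframe consisting of $d\tau$, the $dw_i/w_i$ for $i\leq r$, and the $dw_i$ for $i>r$. Each coefficient of $\Phi^*\omega_\CC$ has the form $e^\tau h(e^{-a\tau}w)$ with $h$ holomorphic near $D$. Expanding $h$ in powers of $z_1,\dots,z_r$, we see that each non-zero coefficient equals
\[ e^{\beta\tau}\big(c(w)+o(1)\big)\quad\text{as }\re\tau\ra\infty, \]
uniformly, for some $\beta\in\RR$ and some holomorphic $c\not\equiv0$. Every such exponent satisfies $\beta\leq0$. Indeed, if $\beta>0$, choose $w^0\in D^*$ with $c(w^0)\neq0$. Lemma \ref{lem growth}, applied to coordinate bidiscs of fixed size centred at $(x,w^0)$, then contradicts \eqref{eq linear} as $x\ra\infty$.

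On the other hand, the contact condition says that $\eta^*(\theta\wedge\omega_\CC^{d-1})$ is a unit times the Jacobian of $\rho$. So the coefficient of $\Phi^*\omega_\CC^d$ is
\[ e^{(d-A(v))\tau}\,\varepsilon(e^{-a\tau}w)\prod_{i\leq r}w_i^{k_i+1} \]
for a unit $\varepsilon$ near $D$. By \eqref{eq lct}, it does not tend to zero as $\re\tau\ra\infty$. Each term of the Pfaffian contains a coefficient involving $d\tau$, and all the coefficients are bounded. Hence, for some $j$, the coefficient of $d\tau\wedge dw_j$ has exponent $\beta=0$.

Choose $w^0\in D^*$ at which the corresponding function $c$ is non-zero. Restrict $\Phi$ to $\re\tau\gg0$ and to a small disc through $w^0$ in the direction $w_j$. In view of \eqref{eq linear}, this map contradicts Lemma \ref{lem halfplane}.
\end{proof}

\subsection{Conical analogues and their deformations}

The first lemma is close to the criterion in \cite{FL1}. We need it for bundles other than $T_X$.

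\begin{lemma}\label{lem volume}
Let $\cA$ be a vector bundle on $X$ with $\det\cA\cong\cO_X(-K_X)$. Suppose that the total space of $\cA^*$ is an invariant open subset of a $\GG_m$-variety $\cY$ with canonical singularities and trivial canonical bundle. Suppose also that $\CC[\cY]$ is finitely generated, positively graded and of dimension $\dim\cY$, and that $\cY$ is proper over its spectrum. Then $\PP(\cA)$ is of Fano type.
\end{lemma}
\begin{proof}
If $\cA$ has rank $r$, then $-K_{\PP(\cA)}=\cO(r)$, which is big by the assumption on the dimension. Choose $f_i\in\CC[\cY]$, homogeneous of the same degree $m>r$, whose only common zero in $\spec\CC[\cY]$ is the vertex. The set $\{\sum|f_i|^2\leq1\}\subset\cY$ is compact. As the singularities are canonical, it has finite volume for the measure defined by a generator of $K_\cY$. Integrating first along the lines in $\cA^*$, we find that $(\sum|f_i|^2)^{-r/m}$ is locally integrable on $\PP(\cA)$. So $\frac rm$ times a general member of the linear system spanned by the $f_i$ is klt.
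\end{proof}

With $\cA=T_X$, this proves (v) $\Rightarrow$ (iii). For the converse, fix an ample line bundle $L$ on $X$.

\begin{lemma}\label{lem conical}
If $\PP(T_X)$ is of Fano type, then $X$ has a conical analogue $Y$ which is $\QQ$-factorial and terminal.
\end{lemma}
\begin{proof}
By \cite{FL1}, $Y_0=\spec\CC[T^*X]$ is a conical symplectic variety birational to $T^*X$. The normal ring $\bigoplus_{k\geq0}H^0(T^*X,\pi^*L^k)$ is finitely generated, because $\PP(T_X)$ is a Mori dream space. Its projective spectrum $Y_1$ is projective over $Y_0$, and contains $T^*X$ as an open subset since $\pi^*L$ is ample. The complement contains no divisor: for large divisible $k$, poles along such a divisor would give sections of $\pi^*L^k$ outside the ring. So $Y_1\ra Y_0$ is crepant. A $\QQ$-factorial terminalisation $Y\ra Y_1$ exists by \cite{BCHM}. It is an isomorphism over the smooth locus, and the $\GG_m$-action lifts to it \cite{Na1}.
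\end{proof}

Let $\At(L)$ be the Atiyah bundle, that is, the extension of $T_X$ by $\cO_X$ with class $c_1(L)$.

\begin{prop}\label{prop atiyah}
If $\PP(T_X)$ is of Fano type, then so is $\PP(\At(L))$.
\end{prop}
\begin{proof}
Take $Y$ as in Lemma \ref{lem conical}. Extend $\pi^*L$ to $Y_\reg$ and let $\beta\in H^2(Y_\reg,\CC)$ be its first Chern class. By Namikawa \cite{Na1,Na2} (see also \cite[\S2]{Lo}), $Y$ has a universal graded Poisson deformation over $H^2(Y_\reg,\CC)$, and this is projective over a flat graded deformation of $Y_0$. Restricting to the line spanned by $\beta$, we obtain a flat Poisson deformation $h:\cY\ra\AA^1$ with Kodaira--Spencer class $\beta$, where $h$ has weight one. Moreover, $\CC[\cY]$ is finitely generated and positively graded, $\CC[\cY]/(h)=\CC[Y_0]$, and $\cY$ is projective over $\spec\CC[\cY]$.

Every point of $\cY$ flows into $Y$ under $\GG_m$. So $\cY$ has rational Gorenstein, hence canonical, singularities by Elkik's theorem \cite{El}. Its canonical bundle is trivialised by the product of $dh$ with the top power of the relative symplectic form.

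The zero section $X$ is a component of the fixed locus of $\cY$. It lies in the smooth locus and all its normal weights equal one. By the Bia{\l}ynicki-Birula decomposition, its attracting set is open and is the total space of a bundle $\cA^*$, where $\cA$ is the sheaf of functions of weight one. The Poisson bracket makes
\[ 0\ra\cO_X\cdot h\ra\cA\ra T_X\ra0 \]
an extension of Lie algebroids in which $h$ is central. Thus $h:\cA^*\ra\AA^1$ is a family of twisted cotangent bundles \cite[\S2]{BB}. As $X$ is rationally connected, the twist is a class in $H^1(X,\Omega_X)=H^2(X,\CC)$. Up to a non-zero scalar, this class is both the extension class of $\cA$ and the Kodaira--Spencer class $\beta|_X=c_1(L)$ of the family. Hence $\cA\cong\At(L)$, and Lemma \ref{lem volume} applies.
\end{proof}

\subsection{Constructing the hyperk\"ahler analogue}

We now obtain $T^*X$ as a reduction of a symplectic cone by a circle, in the manner of hyperk\"ahler implosion \cite{CM}. The analytic input is the following theorem, which builds on work of Namikawa--Odaka and Xu--Zhuang and on C.~Li's existence theorem for Ricci-flat cone metrics.

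\begin{thm}[\cite{Od}, Theorems 1.1 and 1.2, Corollary 1.3 and \S2.1]\label{thm odaka}
Every symplectic singularity is analytically isomorphic to the vertex of a conical symplectic variety $(C,\sigma)$ with a Reeb vector field $\xi$ for which $\sigma$ has weight two and $(C,\xi)$ is K-polystable. Let $\TT$ be a torus acting on $C$ which contains the torus $T_\xi$ generated by $\xi$. Then $C_\reg$ has a Ricci-flat K\"ahler cone metric with Reeb field $\xi$ which is invariant under the maximal compact subgroup of $\TT$. The form $\sigma$ is parallel, and the radius is bounded above and below by multiples of a continuous proper function on $C$.
\end{thm}

\begin{prop}
If $\PP(T_X)$ is of Fano type, then $X$ has a hyperk\"ahler analogue with a circle invariant metric.
\end{prop}
\begin{proof}
\emph{Step 1: the cone.}
Replacing $L$ by a power, we can assume that $H^0(X,T_X\otimes L^{-k})=0$ for all $k\geq1$. Let $\hat X=\spec_X\bigoplus_{k\in\ZZ}L^k$, which is quasi-affine and a principal $\GG_m$-bundle over $X$. Then
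\[ \CC[T^*\hat X]=\bigoplus_{m,k\in\ZZ}R_{m,k},\qquad R_{m,k}=H^0\big(\PP(\At(L)),\cO(m)\otimes L^k\big). \]
This is the ring of invariants of a diagonalisable group in the Cox ring of $\PP(\At(L))$. The Cox ring of a variety of Fano type is finitely generated with log terminal singularities \cite{GOST}. By Proposition \ref{prop atiyah} and Boutot's theorem \cite{Bou}, $W=\spec\CC[T^*\hat X]$ is therefore a variety with rational singularities. For the affine closure of the cotangent bundle of a smooth quasi-affine variety, this implies that it is symplectic \cite[\S3]{FL2}. We denote the form on $W$ by $\hat\omega_\CC$.

The bigrading defines an action of $T=\GG_m^2$ on $W$. For some $N$ we have $R_{m,k}=0$ unless $m\geq0$ and $k\geq-Nm$. So the grading by $(N+1)m+k$ makes $W$ conical; let $o$ be its vertex. The Poisson bracket has bidegree $(-1,0)$, and $R_{1,-k}=0$ for $k\geq1$ by the choice of $L$. It follows that all brackets vanish at $o$, so $\{o\}$ is a symplectic leaf. The leaves are the strata defined by the iterated singular loci \cite{Ka2}. Hence every germ of a vector field on $W$ vanishes at $o$.

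\smallskip\noindent\emph{Step 2: an invariant metric on the cone.}
Identify the germ $(W,o)$ with the vertex of the cone $C$ of Theorem \ref{thm odaka}. We first match the symplectic forms by Moser's argument. Both are homogeneous of positive weight for suitable vector fields, so $\hat\omega_\CC-\sigma=d\gamma$ for a holomorphic $1$-form $\gamma$ on the smooth locus. Put $\sigma_t=\sigma+t\,d\gamma$ for $t\in\CC$. By normality, $\sigma_t^{d+1}/\sigma^{d+1}$ is a holomorphic function on the germ. Its value at $o$ is a polynomial in $t$ which is non-zero at $0$ and $1$. Along a path from $0$ to $1$ avoiding its roots, the equation $\iota_{v_t}\sigma_t=-\gamma$ defines vector fields $v_t$ on a neighbourhood of $o$. They vanish at $o$, so they integrate along the whole path to an automorphism of the germ. We can thus assume that $\sigma=\hat\omega_\CC$.

Now $T$ and $T_\xi$ are tori in the pro-affine algebraic group of automorphisms of $\widehat\cO_{W,o}$ which rescale the Poisson bracket. The maximal tori of this group are conjugate \cite{HoM}. After changing the identification and rescaling $\sigma$, we can assume that both lie in one torus $\TT$. The weight spaces of $T$ and of $T_\xi$ are finite dimensional, so $\CC[W]$ and $\CC[C]$ both equal the span of the $\TT$-eigenvectors in $\widehat\cO_{W,o}$. Hence $(W,\hat\omega_\CC)=(C,\sigma)$. We obtain a K\"ahler cone metric $g_0$ on $W_\reg$, invariant under the maximal compact subgroup of $\TT$, for which $\hat\omega_\CC$ is parallel.

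Write $\re\hat\omega_\CC=g_0(B\cdot,\cdot)$. The endomorphism $B$ is parallel, skew and invertible, and it anticommutes with $I$. With $P=(-B^2)^{1/2}$, the metric $g=g_0(P\cdot,\cdot)$ and the complex structure $J=BP^{-1}$ define a hyperk\"ahler structure with holomorphic symplectic form $\hat\omega_\CC$. As $P$ is parallel and is unchanged when $\hat\omega_\CC$ is multiplied by a phase, $g$ is again an invariant cone metric. Its radius $r$ is comparable to that of $g_0$.

\smallskip\noindent\emph{Step 3: reduction.}
The structure group $\GG_m$ of $\hat X$ acts freely on $T^*\hat X\subset W_\reg$, with weight $k$ on $R_{m,k}$. The zero level set of its complex moment map is a principal $\GG_m$-bundle $Z\ra T^*X$. A multiple of $r^2$ is a K\"ahler potential, so up to a constant factor the real moment map is
\[ \mu_\RR(w)=\frac{d}{ds}\Big|_{s=0}r^2(e^s\cdot w). \]
Let $w\in Z$. As $L$ is ample, some $\TT$-eigenfunction $f\in R_{0,k}$ with $k>0$ is non-zero at $w$. By homogeneity and the comparison of $r$ with a proper function, $|f|\leq Cr^\nu$, where $\nu>0$ is the $\xi$-weight of $f$. So the positive, strictly convex function $s\mapsto r^2(e^s\cdot w)$ grows exponentially as $s\ra+\infty$, and its derivative takes the value $1$ exactly once. Therefore
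\[ \big(Z\cap\mu_\RR^{-1}(1)\big)/S^1=Z/\GG_m=T^*X. \]
By \cite{HKLR}, this quotient is hyperk\"ahler, with the complex structure and holomorphic symplectic form of the complex reduction $(T^*X,\omega_\CC)$. The other circle in $T$ acts by isometries and rotates the fibres.
\end{proof}

This completes the proof of Theorem \ref{thm big}.

\section{Geometric applications}

We now apply Theorem \ref{thm obstruction} to the spaces considered in \cite{DH}. In the rational cases, the obstruction comes from the nodes of a fibration. If the fibration is locally $q=xy$, then $dq$ vanishes along $x=y=0$. So the pullback of the cotangent bundle of the base can be enlarged along any map which passes through the nodes.

\subsection{Moduli spaces of stable curves}

\begin{thm}\label{thm moduli}
The moduli stack $\Mb_{g,n}$ has a hyperk\"ahler analogue if and only if
\[ (g,n)\in\{(0,3),\ (0,4),\ (0,5),\ (1,1)\}. \]
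In all other cases, $T^*\Mb_{g,n}$ with its given complex structure has no hyperk\"ahler metric.
\end{thm}
\begin{proof}
The four listed spaces are a point, $\PP^1$, the quotient $(\PP^1)^5/\!/\mathrm{PGL}_2$ and the weighted projective stack $\mathcal P(4,6)$. These are reductive quotients of vector spaces, so Proposition \ref{prop reductive} and the comment after it apply.

We have $H^0(\Mb_{g,n},\Omega^2)=0$, since the second cohomology is spanned by divisor classes \cite{AC}. By Lemma \ref{lem average}, it suffices to rule out admissible forms in the remaining cases. The forgetful map $\Mb_{g,n+1}\ra\Mb_{g,n}$ has a section for $n\geq1$. By Remark \ref{rmk retract}, we are left with $(0,6)$, $(1,2)$ and $g\geq2$, which are the next three propositions.
\end{proof}

\begin{prop}
There is no admissible form on $T^*\Mb_{0,6}$.
\end{prop}
\begin{proof}
The surface $\Mb_{0,5}$ is the blow-up of $\PP^2$ at four points. Its boundary $\Delta\sim-2K$ consists of ten curves with fifteen crossings. Let $\ell_1,\dots,\ell_6$ be equations for the lines joining the four points. Let $\rho:\Sigma\ra\Mb_{0,5}$ be the normalisation in the field generated by the $\sqrt{\ell_i/\ell_j}$, which is Hirzebruch's cover \cite{Hi} with group $(\ZZ/2)^5$. The monodromies around any two crossing curves are distinct and non-zero. So $\Sigma$ is smooth and $\rho$ has ramification index two along each component of $\Delta$. Then
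\[ K_\Sigma\equiv\rho^*(K+\tfrac12\Delta)\equiv0,\qquad \chi_{\mathrm{top}}(\Sigma)=32\,\big(2-\tfrac{10}{2}+\tfrac{15}{4}\big)=24, \]
and so $\Sigma$ is a K3 surface.

We lift $\rho$ along the forgetful map $p:\Mb_{0,6}\ra\Mb_{0,5}$, whose generic fibre is $\PP^1$. Over the generic point of a boundary curve $\{q=0\}$, the fibre of $p$ has two components meeting in one node, where $p$ is given by $q=xy$. Let $\Gamma=\{s=0\}$ be a curve in $\Sigma$ over this boundary curve, so that $\rho^*q$ is a unit times $s^2$. Over the completion of $\CC(\Sigma)$ at $\Gamma$, the points of the generic fibre which specialise to the node form an open set. It is non-empty, as we can take $x=s$ and $y=\rho^*q/s$. By weak approximation for $\PP^1$, some $\CC(\Sigma)$-point lies in all of these finitely many open sets. It defines a morphism
\[ f:\Sigma^\circ\ra\Mb_{0,6},\qquad p\circ f=\rho, \]
on the complement of a finite set, which sends each curve $\Gamma$ into the locus of nodes.

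Away from the curves $\Gamma$, the differential of $p$ gives a map $\iota:\Omega_\Sigma=\rho^*\Omega_{\Mb_{0,5}}\ra f^*\Omega_{\Mb_{0,6}}$ whose composite with the map to $\Omega_\Sigma$ is the identity. At the generic point of $\Gamma$, the sheaf $\Omega_\Sigma$ is generated by $\rho^*\Omega_{\Mb_{0,5}}$ and $dq/s$. The section $\iota(dq)=x\,dy+y\,dx$ of $f^*\Omega_{\Mb_{0,6}}$ vanishes along $\Gamma$. So $\iota$ is regular in codimension one, and hence on $\Sigma^\circ$.

Now apply Theorem \ref{thm obstruction} to $S=\PP(T_\Sigma)$ and $N=\cO_S(-1)$, for which the composite $N\ra\Omega_{S^\circ}$ is the contact form. An admissible form would make $\cO_S(1)$ pseudoeffective. By Nakayama's theorem, this is false for every projective K3 surface (\cite{Nak}; see also \cite[Theorem 1.6]{HP1}).
\end{proof}

The next argument follows the treatment of non-isotrivial elliptic surfaces in \cite{HP2}.

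\begin{prop}
There is no admissible form on $T^*\Mb_{1,2}$.
\end{prop}
\begin{proof}
Let $Z\ra\PP^1$ be the elliptic surface with section given by a general pencil of plane cubics, and let $F$ be the class of a fibre, so that $\omega_{Z/\PP^1}=\cO(F)$. As $\Mb_{1,2}$ is the universal curve over $\Mb_{1,1}$, we have a surjective morphism $Z\ra\Mb_{1,2}$. Let $E$ be the pullback of the tangent bundle, and let $\zeta$ be the tautological class on $S=\PP(E)$. The map $E^*\ra\omega_{Z/\PP^1}$ is surjective away from the twelve nodes of fibres. So the zero locus of $\cO_S(-1)\ra\omega_{Z/\PP^1}$ is a prime divisor $D$ of class $\zeta+F$.

If an admissible form exists, then $\zeta$ contains a closed positive current $\Theta$ by Theorem \ref{thm obstruction}. On a smooth fibre $Z_b$, the bundle $E$ is the non-split extension of $\cO$ by $\cO$ given by the Kodaira--Spencer class. By \cite[Example 1.7]{DPS}, the only closed positive current in the class $\zeta$ on $S_b=\PP(E|_{Z_b})$ is $[D\cap S_b]$. Hence $\Theta|_{S_b}=[D\cap S_b]$ for almost all $b$.

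Near a general point of $D=\{w=0\}$, let $u$ be a potential for $\Theta$. Then $u-\log|w|$ is pluriharmonic on almost every fibre, so it is locally bounded above by the maximum principle in $w$. Therefore $\Theta-[D]$ is positive. Its class is $-F$, which is absurd.
\end{proof}

\begin{prop}
For $g\geq2$, there is no admissible form on $T^*\Mb_{g,n}$.
\end{prop}
\begin{proof}
The canonical class of $\Mb_g$ is $K=13\lambda-2\delta$, and $10\lambda=\delta_0+2\delta_1$ when $g=2$; see \cite{HaM}. The class $\lambda$ is nef and big, being the pullback of an ample class on the Satake compactification of $\mathcal A_g$. For $g\geq3$, this map contracts all the boundary divisors. For $g=2$, it contracts $\delta_0$, and $K=3\lambda-\delta_0$. In both cases $K\cdot\lambda^{3g-4}>0$.

Choose a smooth projective variety $Z$ with a morphism to $\Mb_{g,n}$ such that $Z\ra\Mb_g$ is surjective and generically finite. Let $E$ be the pullback of $T_{\Mb_g}$. For an ample class $H$ close to $\lambda$, we have $c_1(E)\cdot H^{3g-4}<0$. So $E$ is not nef on the corresponding complete intersection curves, and each of them is the image of an irreducible curve in $\PP(E)$ on which $\cO(1)$ is negative. These negative curves lie in countably many algebraic families, so one family sweeps out a subvariety $V\subset\PP(E)$ which dominates $Z$.

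On a resolution $S$ of $V$, the bundle $\cO(1)$ is negative on a covering family of curves, so it is not pseudoeffective. As $S$ dominates $\Mb_g$, the composite of the pulled back maps
\[ \cO(-1)\ra\Omega_{\Mb_g}\ra\Omega_{\Mb_{g,n}}\ra\Omega_S \]
is non-zero. Theorem \ref{thm obstruction} now excludes an admissible form.
\end{proof}

\begin{cor}
For $n\geq6$, the variety $\Mb_{0,n}$ has no conical analogue.
\end{cor}
\begin{proof}
A conical analogue makes the tangent bundle big by Lemma \ref{lem volume}, so Theorems \ref{thm big} and \ref{thm moduli} apply.
\end{proof}

\subsection{Blow-ups of points in projective space}

For $d=2$, the failure of positivity behind the next theorem appears in \cite{HIM,HLS}.

\begin{thm}\label{thm points}
Let $X$ be the blow-up of $\PP^d$, $d\geq2$, at $k$ points in linear general position. Then $X$ has a hyperk\"ahler analogue if and only if $k\leq d+3$. For $k\geq d+4$, the complex manifold $T^*X$ has no hyperk\"ahler metric.
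\end{thm}
\begin{proof}
For $k\leq d+1$, the variety $X$ is toric and Proposition \ref{prop reductive} applies. The case $k=d+2$ is in \cite[\S5]{DH}. For $k=d+3$, Bauer \cite{Ba} identifies $X$ with a moduli space of stable parabolic bundles of rank two on $\PP^1$. Then $T^*X$ is open in the corresponding moduli space of parabolic Higgs bundles, which is hyperk\"ahler \cite{Ko}.

Let $k=d+4$. Choose coordinates $[s:t:y_1:\dots:y_{d-1}]$ in which $d-1$ of the points are the coordinate points of the $y_j$, and the other five are $[a_i:1:b_{i1}:\dots:b_{i,d-1}]$. By linear general position, the $a_i$ are distinct. Let $\rho:S\ra\PP^1$ be a double cover by a curve of genus two, ramified at points $c_1,\dots,c_5$ over $a_1,\dots,a_5$. By Riemann--Roch, there are rational functions $g_j$ on $S$ such that $g_j(c_i)=b_{ij}$, $dg_1(c_i)\neq0$, and no two of $\rho,g_1,\dots,g_{d-1}$ have a common pole. Let $f:S\ra X$ be the lift of $[\rho:1:g_1:\dots:g_{d-1}]$.

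The rational map $p=[s:t]:X\dashrightarrow\PP^1$ is regular along $f(S)$. Indeed, this only needs checking at a pole of $g_j$, which is sent to the point $[\rho:1:(g_l)_{l\neq j}]$ of the $j$th exceptional divisor. At $f(c_i)$, in the chart $t=1$, the functions $x=y_1-b_{i1}$ and $x'=(s-a_i)/x$ are regular and vanish, and $p-a_i=xx'$. So $dp$ vanishes at these five points and gives a homomorphism
\[ N=\rho^*\Omega_{\PP^1}(c_1+\dots+c_5)\ra f^*\Omega_X \]
with non-zero composite to $\Omega_S$. As $\deg N=1$, Theorem \ref{thm obstruction} excludes an admissible form. For $k>d+4$, we lift $f$ to the further blow-up and keep the same $N$. Lemma \ref{lem average} completes the proof.
\end{proof}

\begin{rmk}
If a group $G$ acts freely on an open subset $U$ of an affine space with quotient $X$, then the algebraic symplectic reduction of $T^*U$ at zero is $T^*X$. By \cite{DG}, the spaces $\Mb_{0,n}$ and the blow-ups above arise in this way with $G$ solvable. So no Kempf--Ness Theorem for solvable groups can make all such reductions hyperk\"ahler.
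\end{rmk}

\section{Examples}

We end with an application of each direction of Theorem \ref{thm big}.

\subsection{Varieties with analogues}

The variety $\PP(T_X)$ is of Fano type when $X$ is the quintic del Pezzo threefold, or a smooth projective horospherical variety of Picard number one; see \cite{FL1}. So each of these has a circle invariant hyperk\"ahler metric on its whole cotangent bundle.

\subsection{Four collinear points}

Let $X$ be the blow-up of $\PP^2$ at four points of the line at infinity. The translations of $\AA^2$ act on $X$, so $T_X$ is generically generated by global sections. We show that $X$ nevertheless has no hyperk\"ahler analogue.

Let $(x,p)$ be coordinates on $T^*\AA^2$, and let $\ell_i(p)$ be the translation in the direction of the $i$th point. In linear coordinates with $p_1=\ell_i$, the functions $1/x_1$, $x_1^2p_1$, $x_2$ and $p_2$ are coordinates on $T^*X$ over a general point of the $i$th exceptional curve. So a polynomial is regular there exactly when the exponent of $x_1$ in each monomial is at most twice that of $p_1$. It follows that $p_1$, $p_2$, $x_1\prod\ell_i$ and $x_2\prod\ell_i$ are regular on $T^*X$, and so $T_X$ is big.

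Let $f\in\CC[T^*X]$ be non-zero, of degree $a$ in $x$ and $b$ in $p$. Reading $x_j$ as $\partial/\partial p_j$, we regard $f$ as a symmetric tensor on the $p$-plane. The condition above says that it lifts to the punctured cone $\{w_i^2=\ell_i(p)\}$ over an elliptic curve in $\PP^3$. There it defines a section of $\sym^a\mathcal F\otimes\cO(2b-2a)$, where $\mathcal F$ is an extension of $\cO$ by $\cO$. Hence $b\geq a$.

Therefore, for finitely many bihomogeneous $f_j\in\CC[T^*X]$ of positive degree, the set $\{|f_j|\leq1\text{ for all }j\}$ is mapped into itself by $(x,p)\mapsto(x/c,cp)$ for $0<c\leq1$. These maps preserve $\omega_\CC$, and a small ball in the set has infinitely many disjoint images. So the set has infinite volume. Compact subsets of a symplectic variety have finite volume, so condition (iv) of Theorem \ref{thm big} fails.

\end{document}
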